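\documentclass[12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\makeatletter
\renewcommand{\subsection}{\@startsection
{subsection}{2}{0mm}{\baselineskip}{-0.25cm}
{\normalfont\normalsize\bf}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqq}{\mathbb F_{q^2}}
\newcommand{\K}{\mathbb K}

\title{Hemisystems of the Hermitian Surface\\ from a Quartic Character}
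\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korchm\'aros, Nagy and Speziali proved that, for each prime $p=1+16a^2$, the Hermitian surface of $\PG(3,p^2)$ has a hemisystem admitting $\PSL(2,p)\times C_{(p+1)/2}$. We give a short elementary proof, which covers all primes $p=1+4a^2$ at once. The generators are labelled by vectors $v$, and the quartic character of $v\cdot v$ is summed over the generators through a point. This sum either vanishes by symmetry or equals, up to sign, a fixed Gaussian integer of norm $p$. The same sum yields a hemisystem admitting $\PGL(2,p)\times C_{(p+1)/2}$ for each prime $p=a^2+(a+1)^2$.
\end{abstract}

\section{Introduction}
A hemisystem of the Hermitian surface $\cU_3$ of $\PG(3,q^2)$, $q$ odd, is a set of generators containing exactly half of the $q+1$ generators through each point. Hemisystems produce strongly regular graphs, partial quadrangles and association schemes, and few constructions are known. Segre \cite{segre} found the first example, for $q=3$. Forty years later, Cossidente and Penttila \cite{cp} obtained one for every odd $q$. Bamberg, Giudici and Royle \cite{bgr} found further examples by computer, and further infinite families are due to Cossidente and Pavese \cite{cpa} and to Bamberg, Lee, Momihara and Xiang \cite{blmx}.

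Korchm\'aros, Nagy and Speziali \cite{kns} used the Fuhrmann--Torres maximal curve to construct a hemisystem for every prime $q=1+16a^2$. Their proof relies on the Natural embedding theorem for maximal curves and on a study of group orbits on generators. For one class of points it also needs a long computation, which ends with counting the points of the elliptic curve $Y^2=X^3-X$. Pallozzi Lavorante and Smaldore \cite{ps} reached the primes $1+4a^2$ with $a$ odd by a second computation in the same framework; see also \cite{sm}.

In this paper that computation is replaced by the following observation. The generators can be labelled by vectors $v\in\Fqq^3$ in such a way that, at each point of the difficult class, the non-zero values of $v\cdot v$ fill an affine $\Fq$-line of $\Fqq$. The sum of a quartic character along this line is a Gaussian integer of norm $q$, and for $q=p$ the equation $p=1+4a^2$ tells us its real part up to sign. Neither the theory of maximal curves, nor elliptic curves, nor a classification of orbits is needed. We obtain the following statement, whose case of even $a$ is \cite[Theorem 1.1]{kns} and whose case of odd $a$ is the main result of \cite{ps}.

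\begin{theorem}
\label{main}
For every prime $p=1+4a^2$ with $a\in\mathbb Z$, some subgroup $\PSL(2,p)\times C_{(p+1)/2}$ of $\PGU(4,p)$ preserves a hemisystem of the Hermitian surface $\cU_3$ of $\PG(3,p^2)$.
\end{theorem}

The argument also applies to the primes $5,13,41,61,113,\ldots$ in the next theorem, for which we know no earlier reference.

\begin{theorem}
\label{second}
For every prime $p=a^2+(a+1)^2$ with $a\in\mathbb Z$, some subgroup $\PGL(2,p)\times C_{(p+1)/2}$ of $\PGU(4,p)$ preserves a hemisystem of the Hermitian surface $\cU_3$ of $\PG(3,p^2)$.
\end{theorem}

We use no result of \cite{kns} or \cite{ps}, but two ideas come from \cite[Sections 4--6]{kns}. One is to take the imaginary chords of the Fuhrmann--Torres curves and count them in a tangent plane. The other is to settle most points by an involution fixing the point. Our labelling of the generators is a coordinate form of the classical duality between $\cU_3$ and the quadric $Q^-(5,q)$; see \cite[3.2.3]{pt}. Character sums on that quadric were used for a different family in \cite{blmx}.

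The paper has five sections. Section \ref{back} labels the generators and describes hemisystems by means of balanced functions. Sections \ref{cone} and \ref{char} each provide one balanced function, and Section \ref{final} combines them.

\section{Background on the Hermitian surface and its generators}
\label{back}
Throughout, $q\equiv1\pmod 4$ is a prime power and $m=\frac12(q+1)$. Thus $m\geq 3$ is odd, and $-1=j^2$ for some $j\in\Fq$. Let $\K$ be the algebraic closure of $\Fqq$. A bar denotes the $q$-th power, applied coordinatewise to vectors, and $\Tr(y)=y+\bar y$ for $y\in\Fqq$. The vectors in $\Fq^3$ are called \emph{real}. We use the ordinary dot and cross products on $\K^3$, with the identities
\begin{align}
(a\times b)\times c&=(a\cdot c)\,b-(b\cdot c)\,a,\label{triple}\\
(a\times b)\cdot(a\times b)&=(a\cdot a)(b\cdot b)-(a\cdot b)^2.\label{lagrange}
\end{align}
The word \emph{orthogonal} and the symbol $\perp$ always refer to the dot product.

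Write the points of $\PG(3,q^2)$ as $(x,z)$ with $x\in\Fqq^3$ and $z\in\Fqq$. Two points $(x,z)$ and $(x',z')$ are \emph{conjugate} if $x\cdot\bar x'+z\bar z'=0$. The surface $\cU_3$ has equation $x\cdot\bar x+z\bar z=0$, and its \emph{generators} are the lines of $\PG(3,q^2)$ contained in it. Let $\pi$ be the plane $z=0$. We need the following basic facts; see \cite{segre} or \cite[Chapter 19]{hir}.

\begin{result}
\label{basic}
The surface $\cU_3$ has $(q^3+1)(q+1)$ generators, $q+1$ through each of its points. Two distinct points of $\cU_3$ lie on a generator if and only if they are conjugate. The Hermitian curve $\pi\cap\cU_3$ has $q^3+1$ points, no two of which are conjugate.
\end{result}

Let $\cV$ be the set of non-zero $v\in\Fqq^3$ with $v\cdot\bar v=0$. For $v\in\cV$, put
\[
g_v=\{(x,z)\mid v\times x=z\bar v\}.
\]

\begin{lemma}
\label{label}
Each $g_v$ is a generator which meets $\pi$ in the point $(v,0)$, and every generator has this form. Moreover, $g_v=g_{v'}$ if and only if $v'\in\Fq^*v$.
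\end{lemma}
\begin{proof}
The map $x\mapsto v\times x$ has kernel $\langle v\rangle$ and image $v^\perp$, which contains $\bar v$. Choose $w\in\Fqq^3$ with $v\times w=\bar v$. Then $g_v$ is the line through $(v,0)$ and $(w,1)$. We have $w\cdot\bar v=0$, hence $v\cdot\bar w=0$, and (\ref{triple}) gives
\[
v=\bar v\times\bar w=(v\times w)\times\bar w=-(w\cdot\bar w)\,v.
\]
So $w\cdot\bar w=-1$. Thus $(v,0)$ and $(w,1)$ are conjugate points of $\cU_3$, and $g_v$ is a generator. If $g_{v'}=g_v$, then intersecting with $\pi$ gives $v'=\lambda v$, and $g_{\lambda v}$ contains $(w,1)$ if and only if $\lambda=\bar\lambda$. This proves the last claim. It follows that there are $(q^3+1)(q+1)$ lines $g_v$, so every generator occurs.
\end{proof}

For $\rho\in\SO(3,q)$ and $\lambda\in\Fqq^*$, define $T_{\rho,\lambda}\in\PGU(4,q)$ by
\[
T_{\rho,\lambda}:(x,z)\mapsto(\rho x,\lambda^{1-q}z).
\]
As $\rho$ commutes with the bar and preserves cross products,
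\begin{equation}
\label{action}
T_{\rho,\lambda}(g_v)=g_{\lambda\rho v}.
\end{equation}
When $\lambda$ runs over the squares in $\Fqq^*$, the factor $\lambda^{1-q}$ runs over the $m$-th roots of unity. Since the only scalar matrix in $\SO(3,q)$ is the identity,
\[
\mathfrak G=\{T_{\rho,\lambda}\mid \rho\in\SO(3,q),\ \lambda\text{ a square in }\Fqq^*\}\cong\SO(3,q)\times C_m.
\]
Fix $\theta\in\Fqq^*$ with $\bar\theta=-\theta$. It is a non-square, because $\theta^{(q^2-1)/2}=(-1)^m=-1$, and $T_{\rho,\theta}$ is the map $(x,z)\mapsto(\rho x,-z)$.

For a complex-valued function $f$ on the generators and a point $P\in\cU_3$ of $\PG(3,q^2)$, let $f[P]$ be the sum of $f$ over the generators through $P$. Call $f$ \emph{balanced} if $f[P]=0$ for every such $P$. Linear combinations of balanced functions are balanced, and so are their real and imaginary parts. If a balanced function $f$ takes only the values $\pm1$, then $f^{-1}(1)$ is a hemisystem.

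\section{A balanced function arising from the Fuhrmann--Torres curves}
\label{cone}
In this section we also consider the points over $\K$ of $\cU_3$ and of its generators. Let $\cQ$ be the cone $x\cdot x=0$; its vertex $(0,1)$ is not on $\cU_3$. Choose $\kappa\in\Fqq$ with $\kappa\bar\kappa=\frac12$. The conic $\pi\cap\cQ$ is parametrised over $\Fqq$ by
\[
c(u)=\kappa\,\bigl(s^2-t^2,\ j(s^2+t^2),\ 2st\bigr),\qquad u=(s,t).
\]
Writing $[u,u']=st'-s't$, we have
\begin{equation}
\label{cc}
c(u)\cdot c(u')=-2\kappa^2[u,u']^2,\qquad c(u)\cdot\overline{c(u')}=-[u,\bar u']^2.
\end{equation}
Every point of $\cQ$ other than the vertex has the form $(c(u),\zeta)$ with $u\neq0$. The pair $(u,\zeta)$ is unique up to $(u,\zeta)\mapsto(\alpha u,\alpha^2\zeta)$, and it can be taken over $\Fqq$ when the point is $\Fqq$-rational. By (\ref{cc}), the point is on $\cU_3$ if and only if $\zeta^{2m}=[u,\bar u]^2$. Therefore $\cQ\cap\cU_3$ is the union of
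\[
\cX^+:\ \zeta^m=[u,\bar u]\qquad\text{and}\qquad\cX^-:\ \zeta^m=-[u,\bar u].
\]
These are the two Fuhrmann--Torres curves used in \cite{kns}. Both are defined over $\Fqq$, and a point of $\cQ\cap\cU_3$ is on both if and only if it is in $\pi$. For a generator $g$, let $n^\pm(g)$ be the number of points of $g\cap\cX^\pm$ over $\K$, and put
\[
\sigma(g)=\tfrac12\bigl(n^+(g)-n^-(g)\bigr).
\]

\begin{lemma}
\label{inv}
The function $\sigma$ is invariant under a subgroup $\mathfrak H\cong\PSL(2,q)\times C_m$ of $\mathfrak G$.
\end{lemma}
\begin{proof}
The coordinates of $\kappa^{-1}c$ are a basis of the binary quadratic forms over $\Fq$. Hence $c(\gamma u)=\rho_\gamma c(u)$ defines the symmetric square representation $\gamma\mapsto\rho_\gamma$ of $\SL(2,q)$ in $\SL(3,q)$, with kernel $\{\pm1\}$. By (\ref{cc}), $\rho_\gamma\in\SO(3,q)$. Let $\mathfrak H$ consist of the maps $(x,z)\mapsto(\rho_\gamma x,\mu z)$ with $\mu^m=1$. They send $(u,\zeta)$ to $(\gamma u,\mu\zeta)$, which changes neither $\zeta^m$ nor $[u,\bar u]$. So they preserve $\cX^+$ and $\cX^-$.
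\end{proof}

The second part of the next lemma corresponds to \cite[Lemma 5.1]{kns}.

\begin{lemma}
\label{values}
Every generator $g=g_v$ satisfies $n^+(g)+n^-(g)=2$. Furthermore,
\begin{itemize}
\item[\rm(i)] if $v\cdot v$ is a non-square in $\Fqq$, then $g\cap\cQ$ has no $\Fqq$-rational point and $\sigma(g)=\pm1$;
\item[\rm(ii)] otherwise $\sigma(g)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $w\in\Fqq^3$ with $v\times w=\bar v$. The point $(\alpha v+\beta w,\beta)$ of $g$ is on $\cQ$ if and only if
\[
(v\cdot v)\,\alpha^2+2(v\cdot w)\,\alpha\beta+(w\cdot w)\,\beta^2=0.
\]
This form is non-zero, as the conic $\pi\cap\cQ$ contains no line. By (\ref{lagrange}), its discriminant is $-4\,\bar v\cdot\bar v=(2j)^2(v\cdot v)^q$.

If $v\cdot v=0$, then $g\cap\cQ$ is the single point $(v,0)\in\pi$, and $n^+(g)=n^-(g)=1$. If $v\cdot v\neq0$, then $g\cap\cQ$ consists of two points outside $\pi$, each on exactly one of the curves. This proves the first claim. When $v\cdot v$ is a non-square, the two points are interchanged by the $q^2$-th power map. They are then on the same curve, and (i) follows.

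Finally, let $v\cdot v$ be a non-zero square. The two points are $(c(u),\zeta)$ and $(c(u'),\zeta')$, with $u,u',\zeta,\zeta'$ over $\Fqq$ and $[u,u']\neq0$. They are conjugate, so $\zeta\bar\zeta'=[u,\bar u']^2$ by (\ref{cc}). If they were on the same curve, the $m$-th power of this equation would read
\[
[u,\bar u]\,[\bar u',u']=[u,\bar u']\,[\bar u,u'].
\]
But Pl\"ucker's identity gives
\[
[u,\bar u']\,[\bar u,u']-[u,\bar u]\,[\bar u',u']=[u,u']\,[\bar u,\bar u']=[u,u']^{q+1}\neq0.
\]
Hence the points are on different curves, and $\sigma(g)=0$.
\end{proof}

\begin{proposition}
\label{sigma}
The function $\sigma$ is balanced.
\end{proposition}
\begin{proof}
Let $P=(x,z)$ be an $\Fqq$-rational point of $\cU_3$. If $z=0$, then $P$ is fixed by $T_{1,\theta}$, which interchanges $\cX^+$ and $\cX^-$ because $m$ is odd. Hence $\sigma[P]=-\sigma[P]$. If $P\in\cQ$, then $\sigma$ vanishes on every generator through $P$, by Lemma \ref{values}.

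Now let $z\neq0$ and $P\notin\cQ$. The generators through $P$ lie in the plane $\{(x',z')\mid x'\cdot\bar x+z'\bar z=0\}$. The points of $\cQ$ in this plane are $(c(u),\zeta(u))$ with $u\in\PG(1,\K)$, where $\zeta(u)=-(c(u)\cdot\bar x)/\bar z$ is a quadratic form in $u$. Those on $\cX^\pm$ correspond to the zeros of the binary form
\[
\zeta(u)^m\mp(st^q-s^qt)
\]
of degree $q+1$. This form is non-zero, since $st^q-s^qt$ has simple zeros and $m>1$. The generators through $P$ meet only in $P\notin\cQ$, so $n^+[P]\leq q+1$ and $n^-[P]\leq q+1$. On the other hand, $n^+[P]+n^-[P]=2(q+1)$ by Lemma \ref{values}. Therefore $n^+[P]=n^-[P]$, that is, $\sigma[P]=0$.
\end{proof}

\section{A balanced function arising from a quartic character}
\label{char}
Let $\psi$ be a complex character of $\Fqq^*$ of order $4$, with $\psi(0)=0$, and let $\chi=\psi^2$ be the quadratic character. Since $q\equiv1\pmod4$, we have $\psi(\bar y)=\psi(y)$. Since $\Fq^*$ has index $q+1\equiv2\pmod 4$ in $\Fqq^*$, the restriction of $\psi$ to $\Fq^*$ has order $2$ and that of $\chi$ is trivial. Put
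\[
E=\sum_{\Tr(y)=1}\psi(y)=A+Bi,\qquad A,B\in\mathbb Z.
\]
This is an Eisenstein sum. The following lemma is classical, see \cite[Chapter 12]{bew}, and we include its proof.

\begin{lemma}
\label{eis}
$A^2+B^2=q$, and $A$ is odd.
\end{lemma}
\begin{proof}
We have $|E|^2=\sum_{r\in\Fqq^*}N_r\,\psi(r)$, where $N_r$ is the number of $y$ with $\Tr(y)=\Tr(ry)=1$. Here $N_1=q$, and $N_r=0$ for the other $r\in\Fq^*$. For $r\notin\Fq$ the two $\Fq$-linear equations are independent, so $N_r=1$. As $\psi$ sums to zero over both $\Fqq^*$ and $\Fq^*$, this gives $|E|^2=q$. Pairing $y$ with $\bar y$ shows that $E\equiv\psi(\frac12)=\pm1\pmod{2\mathbb Z[i]}$.
\end{proof}

Suppose that $v\in\cV$ and $v\cdot v=0$. Then the dot product vanishes on $\langle v,\bar v\rangle$, so this space has dimension $1$. Dividing $v$ by a non-zero coordinate, we get $v=\lambda e$ with $e$ real, where $\lambda$ is unique up to a factor in $\Fq^*$. Now define, for all $v\in\cV$,
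\[
\tau(g_v)=\psi(v\cdot v),\qquad
\delta(g_v)=
\begin{cases}
\chi(\lambda)&\text{if $v\cdot v=0$ and $v=\lambda e$ with $e$ real},\\
0&\text{if $v\cdot v\neq0$}.
\end{cases}
\]
Both functions are well defined, because $\chi$ is trivial on $\Fq^*$. By (\ref{action}),
\begin{equation}
\label{equiv}
\tau\circ T_{\rho,\lambda}=\chi(\lambda)\,\tau,\qquad\delta\circ T_{\rho,\lambda}=\chi(\lambda)\,\delta.
\end{equation}
In particular, $\tau$ and $\delta$ are $\mathfrak G$-invariant.

\begin{proposition}
\label{tau}
The function $\tau-E\delta$ is balanced.
\end{proposition}

For the proof, we divide the points $P=(x,z)$ of $\cU_3$ into three types:
\begin{itemize}
\item[(I)] $z=0$;
\item[(II)] $z\neq0$, and $e\cdot e\neq0$ for some real vector $e$ orthogonal to $x$;
\item[(III)] $z\neq0$, and $e\cdot e=0$ for every real vector $e$ orthogonal to $x$.
\end{itemize}
The third type is the one treated in \cite[Section 7]{kns}.

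\subsection{Cases (I) and (II).}
In Case (I), let $\rho=1$. In Case (II), let $\rho\in\SO(3,q)$ be the half-turn which fixes $e$ and acts as $-1$ on $e^\perp$, so that $\rho x=-x$. In both cases $T_{\rho,\theta}$ fixes $P$, and by (\ref{equiv}) it changes the signs of $\tau$ and $\delta$. Hence $\tau[P]=\delta[P]=0$.

\subsection{Case (III).}
The equation $e\cdot x=0$ amounts to two $\Fq$-linear conditions on $e\in\Fq^3$, so it has a real solution $e\neq0$. By hypothesis $e\cdot e=0$. Thus $(e,0)$ is a point of $\cU_3$ conjugate to $P$, and $P$ lies on a generator $g_{\lambda e}$. Replacing $P$ by $T_{1,1/\lambda}(P)$ does not change its type, and multiplies both $\tau[P]$ and $\delta[P]$ by $\chi(\lambda)$. So we may assume that $P\in g_e$.

Let $g_v$ be another generator through $P$. The equation $v\times x=z\bar v$ is $\Fq$-linear in $v$, and as $z\neq0$, each of its solutions satisfies $v\cdot\bar v=x\cdot\bar v=0$. By Lemma \ref{label}, the $q+1$ generators through $P$ are therefore $g_e$ and the $g_{v+te}$ with $t\in\Fq$. From $v+e\in\cV$ we get $\Tr(e\cdot v)=0$. Also, $g_e$ and $g_v$ meet only in $P\notin\pi$, so $(e,0)$ and $(v,0)$ are distinct points of $\pi\cap\cU_3$, and $e\cdot v\neq0$ by Result \ref{basic}. It follows that the $q$ values
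\begin{equation}
\label{line}
(v+te)\cdot(v+te)=v\cdot v+2t\,(e\cdot v),\qquad t\in\Fq,
\end{equation}
are exactly the elements of $\Fqq$ whose trace is $D=\Tr(v\cdot v)$.

We claim that $D$ is a non-zero square in $\Fq$. The real vector $d=v+\bar v$ satisfies $d\cdot d=D$ and $d\cdot e=0$. Suppose that $d$ is a multiple of $e$. After replacing $v$ by $v-\frac12d$ we have $\bar v=-v$, whence $v\cdot v=x\cdot v=0$. Then $e+\theta v$ is real and orthogonal to $x$, while
\[
(e+\theta v)\cdot(e+\theta v)=2\theta\,(e\cdot v)\neq0,
\]
contrary to (III). Hence $d$ and $e$ span $e^\perp$. The non-zero real vector $e\times d$ is orthogonal to both, so $e\times d=ke$ with $k\in\Fq^*$. By (\ref{triple}),
\[
k^2e=(e\times d)\times d=-De,
\]
and $D=(jk)^2$, as claimed.

As $D\neq0$, none of the values (\ref{line}) is zero, so $\delta[P]=\delta(g_e)=1$. As $\tau(g_e)=0$ and $\psi(D)=\chi(jk)=1$,
\[
\tau[P]=\sum_{\Tr(y)=D}\psi(y)=\psi(D)E=E.
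\]
This completes the proof of Proposition \ref{tau}.\qed

\section{Proof of Theorems \ref{main} and \ref{second}}
\label{final}
By Propositions \ref{sigma} and \ref{tau}, the three functions
\[
\sigma,\qquad\operatorname{Re}\tau-A\delta,\qquad\operatorname{Im}\tau-B\delta
\]
are balanced. The definitions of $\delta$ and $\tau$, together with Lemma \ref{values}, give the following values at $g_v$.
\[
\begin{array}{l|cccc}
v\cdot v&\delta&\operatorname{Re}\tau&\operatorname{Im}\tau&\sigma\\ \hline
\text{zero}&\pm1&0&0&0\\
\text{non-zero square in }\Fqq&0&\pm1&0&0\\
\text{non-square in }\Fqq&0&0&\pm1&\pm1
\end{array}
\]
In both theorems $p\equiv1\pmod4$, and we take $q=p$. Recall that a prime is a sum of two squares in at most one way, up to order and signs.

Let $p=1+4a^2$. Then Lemma \ref{eis} forces $A=\pm1$. By the table, the balanced function
\[
f=\operatorname{Re}\tau-A\delta+\sigma
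\]
takes only the values $\pm1$, so $f^{-1}(1)$ is a hemisystem. By Lemma \ref{inv} and (\ref{equiv}), it is preserved by $\mathfrak H\cong\PSL(2,p)\times C_{(p+1)/2}$. This proves Theorem \ref{main}.\qed

\medskip
Let $p=a^2+(a+1)^2$. Then $|A|$ and $|B|$ are consecutive integers by Lemma \ref{eis}, so $A+\varepsilon B=\pm1$ for some $\varepsilon\in\{1,-1\}$. By the table, the balanced function
\[
f=\operatorname{Re}\tau+\varepsilon\operatorname{Im}\tau-(A+\varepsilon B)\delta
\]
takes only the values $\pm1$. By (\ref{equiv}), the hemisystem $f^{-1}(1)$ is preserved by the whole of $\mathfrak G$. Since $\SO(3,p)\cong\PGL(2,p)$, this proves Theorem \ref{second}.\qed

\end{document}
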